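\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wi}{\mathfrak{w}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\bar H}
\newcommand{\bC}{\bar C}

\title{The $q$-Deformed Witt Algebra of the Modular Group:\\ Virasoro Extension and Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas attached to the $q$-deformed modular group a deformation of the Witt algebra over $\Z[q]$, and asked for a central extension deforming the Virasoro algebra. We construct this extension over $\Z[q]$ and classify the central extensions over $\C[q]$ and at every complex value of $q$. More generally, we compute the homology over $\C[q]$ in all degrees. Its torsion is zero in even degrees and is $\C[q]/\big(q^{2k-1}(q^2-q+1)\big)$ in degree $2k-1$.
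\end{abstract}

\section{Introduction and results}

The $q$-rational numbers of Morier-Genoud and Ovsienko \cite{MO} come from an action of $\mathrm{PSL}_2(\Z)$ whose generators are $T_q(x)=qx+1$ and $S_q(x)=-1/(qx)$. Thomas \cite{T} found an infinitesimal counterpart of this action, made of the three vector fields
\[
D_{-1}=(1+(q-1)x)\partial_x,\qquad D_0=(1+(x-1)q)D_{-1},\qquad D_1=(1+(x-1)q)x\partial_x.
\]
They span a deformation of $\mathfrak{sl}_2$. He extended them to a sequence by
\[
D_n=g_q^{n-1}D_1,\qquad D_{-n}=(q/g_q)^{n-1}D_{-1}\quad(n\geq1),\qquad g_q(x)=\frac{1+(x-1)q}{1+(q-1)x},
\]
and proved that the $\Z[q]$-span $W$ of all the $D_n$ is a Lie algebra which specializes to the Witt algebra at $q=1$ \cite[Theorem 3.2]{T}. The existence of a corresponding Virasoro algebra is listed as an open question in \cite[Section 1]{T}.

This question concerns the second cohomology of $W$. We answer it, and then treat all other degrees. Throughout, (co)homology has trivial coefficients unless a module is indicated, no continuity is imposed on cochains, and
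\[
\Delta=q^2-q+1,\qquad R=\C[q],\qquad W_R=W\otimes_{\Z[q]}R.
\]
Put $\gamma_n=\binom{n+1}{3}q^{n-2}$ for $n\geq0$. This lies in $\Z[q]$, since $\gamma_0=\gamma_1=0$. Our first result gives the deformed Virasoro algebra and its uniqueness (see Proposition \ref{P:cocycles} and Theorem \ref{T:central}):

\begin{Theorem}\label{I:vir}
The alternating form $\omega$ on $W$ given for $n\geq1$ by
\begin{equation}\label{E:omega}
\begin{gathered}
\omega(D_{-n},D_n)=\gamma_n-(q-1)^2\gamma_{n-1},\\
\omega(D_{-n},D_{n+1})=(q-1)\gamma_n,\qquad \omega(D_{-n-1},D_n)=(1-q)\gamma_n,
\end{gathered}
\end{equation}
and by zero on all other pairs, is a cocycle. It defines a central extension of $W$ over $\Z[q]$ which is the Virasoro algebra at $q=1$. Its class freely generates $H^2(W;\Z[q])$ modulo torsion. There are two further explicit $\Z[q]$-valued cocycles $\tau_0$, $\tau_1$ such that
\[
H^2(W_R;R)=R\,\omega\oplus(R/q)\,\tau_0\oplus(R/\Delta)\,\tau_1.
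\]
\end{Theorem}

The existence of $\omega$ follows quickly from a change of coordinate. The classification is a consequence of our main result (see Theorem \ref{T:main}):

\begin{Theorem}\label{I:main}
We have $H_1(W_R)\cong R/(q\Delta)$ and
\[
H_{2k}(W_R)\cong R\quad(k\geq0),\qquad H_{2k-1}(W_R)\cong R\oplus R/\big(q^{2k-1}\Delta\big)\quad(k\geq2).
\]
The module $H^3(W_R;R)$ is free on one class $\vartheta$. Modulo torsion, the cohomology ring is the subring of $\C(q)[\omega]\otimes\Lambda[\vartheta]$ with $R$-basis
\[
q^{-3k(k-1)/2}\,\omega^k,\qquad q^{-k(3k+1)/2}\,\vartheta\,\omega^k\qquad(k\geq0).
\]
\end{Theorem}

For $\zeta\in\C$, let $W_\zeta$ be the complex Lie algebra obtained by putting $q=\zeta$ in the structure constants of $W$. We can treat every $\zeta$ (see Corollary \ref{C:special}):

\begin{Corollary}
The algebra $W_\zeta$ is isomorphic to the Witt algebra if and only if $\zeta\notin\{0,{\rm e}^{\pm{\rm i}\pi/3}\}$. At each of the three exceptional values, its Betti numbers are $1,1,2,2,2,\dots$. In particular, these three algebras have exactly two independent central extensions.
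\end{Corollary}

The main difficulty is the exponent $2k-1$. Goncharova's theorem \cite{G} provides two relative homology classes of the Witt algebra in each positive even degree. The exponent depends on which entries of the matrix of the Euler class between them are non-zero. We choose these classes by analogy with Schubert classes, and show that \emph{all} entries are non-zero by deforming embeddings of Verma modules along the Kac curves.

The continuous cohomology of vector fields on the circle was computed by Gelfand and Fuchs \cite{GF}. For the Witt algebra without topology, degree three was treated by Ecker and Schlichenmaier \cite{ES}, and all degrees are covered by the theorem of Hennion and Kapranov on smooth affine varieties \cite{HK}. The ranks in Theorem \ref{I:main} follow from \cite{HK}, although we recover them along the way. What is new is the torsion, the lattice inside the generic cohomology, and the exceptional fibres. Other algebraic families through the Witt algebra were constructed by Fialowski and Schlichenmaier \cite{FS}. The works \cite{J,JPT}, which continue \cite{T}, study the symmetries and the hyperbolic geometry of $q$-numbers. We know of no earlier computation of the cohomology of $W$. Our tools are the results on Verma modules of Feigin--Fuchs and Rocha-Caridi--Wallach, recalled in Section \ref{S:verma}, and the stable cycles of Gelfand, Feigin and Fuchs \cite{GFF}.

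\medskip
\textbf{Structure of the paper.} Section \ref{S:vir} describes $W$ as a lattice in the Witt algebra and constructs the three cocycles. Section \ref{S:classical} contains the computations we need in the undeformed algebra. Section \ref{S:deformed} deduces the homology of $W_R$ and the classification of central extensions.

\section{Deformed Virasoro algebra}\label{S:vir}

\subsection{Change of coordinate}

Following \cite[Propositions 2.9 and 2.11]{T}, we use $z=g_q(x)$ as a coordinate. From ${\rm d}z/{\rm d}x=\Delta/(1+(q-1)x)^2$ one gets
\begin{equation}\label{E:Dz}
D_{-1}(z)=q+(1-q)z,\qquad D_0(z)=\Delta z,\qquad D_1(z)=z^2+(q-1)z.
\end{equation}
Let $\wi$ be the complex Witt algebra, with basis $\ell_n=z^{n+1}\partial_z$ and bracket $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$. For $n\geq0$ put
\[
L_n=\ell_n,\qquad L_{-n}=q^n\ell_{-n}.
\]
Their $\Z[q]$-span $\cL$ is a Lie algebra, because $[L_{-m},L_n]=(m+n)q^{\min(m,n)}L_{n-m}$ for $m,n\geq0$. Since $\Delta+q(1-q)=1$, both $q$ and $1-q$ are invertible modulo $\Delta$.

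\begin{Proposition}\label{P:lattice}
For $n\geq1$ we have
\begin{equation}\label{E:DL}
D_0=\Delta L_0,\qquad D_n=L_n+(q-1)L_{n-1},\qquad D_{-n}=L_{-n}+(1-q)L_{1-n}.
\end{equation}
The $D_n$, $n\in\Z$, form a basis of $W$, and
\[
W=\{f(z)\ell_0\in\cL\mid f(1-q)\equiv0\bmod\Delta\}.
\]
In particular, $\Delta\cL\subset W\subset\cL$, and $W$ becomes the Witt algebra when $q\Delta$ is inverted.
\end{Proposition}

\begin{proof}
Equation \eqref{E:DL} follows from \eqref{E:Dz} and the definition of $D_{\pm n}$. By triangularity, $L_0$ and the $D_n$ with $n\neq0$ form a basis of $\cL$. The map $f\ell_0\mapsto f(1-q)\bmod\Delta$ sends $L_0$ to $1$. It sends these $D_n$ to $0$, since $z+q-1$ and $q+(1-q)z$ take the values $0$ and $\Delta$ at $z=1-q$. Its kernel is therefore $W$.
\end{proof}

\subsection{Three cocycles}

We use the classical cocycles of $\wi$ given by
\[
\lambda_1(\ell_m,\ell_n)=n\,\delta_{m+n,0},\qquad\lambda_3(\ell_m,\ell_n)=n^3\delta_{m+n,0}.
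\]
Let $\chi_0(X)$ be the coefficient of $\ell_0$ in $X$. Then $\chi_0([X,Y])=2\lambda_1(X,Y)$, so $\lambda_1$ is a coboundary of $\wi$. Define a second linear form $\chi_1\colon W\to\Z[q]$ by
\[
\chi_1(D_0)=0,\qquad\chi_1(D_n)=(1-q)^n,\qquad\chi_1(D_{-n})=-(q-1)^n\qquad(n\geq1).
\]

\begin{Proposition}\label{P:cocycles}
The forms
\[
\omega=\frac{\lambda_3-\lambda_1}{6q^2},\qquad\tau_0(X,Y)=\frac{\chi_0([X,Y])}{q},\qquad\tau_1(X,Y)=\frac{\chi_1([X,Y])}{\Delta}
\]
are $\Z[q]$-valued cocycles of $W$, and $\omega$ is given by \eqref{E:omega}.
\end{Proposition}

\begin{proof}
All three are cocycles over $\C(q)$. We have $\omega(L_{-n},L_n)=\gamma_n$ for $n\geq0$, and $\omega(L_m,L_n)=0$ for $m+n\neq0$. With \eqref{E:DL}, this gives \eqref{E:omega}. Likewise, $\tau_0$ is integral because $\tau_0(L_{-n},L_n)=2nq^{n-1}$.

Write $\dot f=z\partial_zf$. On the basis $(D_n)$ one checks that $\chi_1(f\ell_0)\equiv\dot f(1-q)$ modulo $\Delta$. Since $[f\ell_0,g\ell_0]=(f\dot g-g\dot f)\ell_0$, we get
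\[
\chi_1([f\ell_0,g\ell_0])\equiv(f\ddot g-g\ddot f)(1-q)\equiv0\pmod\Delta
\]
for $f\ell_0,g\ell_0\in W$, by Proposition \ref{P:lattice}.
\end{proof}

The \emph{deformed Virasoro algebra} is $W\oplus\Z[q]\mathbf c$, with $\mathbf c$ central and bracket $[X,Y]+\omega(X,Y)\mathbf c$. The cocycle vanishes as soon as one argument lies in the deformed $\mathfrak{sl}_2$. At $q=1$ the central term of $[D_{-n},D_n]$ is $\frac{n^3-n}{6}\mathbf c$, so $2\mathbf c$ is the usual central element.

\section{Classical setting}\label{S:classical}

In this section there is no parameter $q$, and we work over $\C$. Let $\nn_+$ and $\nn_-$ be the spans of the $\ell_n$ with $n>0$ and $n<0$, respectively. The \emph{weight} is the eigenvalue of $\ell_0$.

\subsection{Verma modules}\label{S:verma}

Consider the Virasoro algebra with cocycle $(\lambda_3-\lambda_1)/12$. The Verma module $M(h,c)$ of central charge $c$ is freely generated over $U(\nn_+)$ by a vector $v$ with $\nn_-v=0$ and $\ell_0v=hv$. A vector killed by $\nn_-$ is called singular. For $j\in\Z$ put
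\[
m_j=6j+1,\qquad h_j=\frac{m_j^2-1}{24}=\frac{j(3j+1)}2,\qquad M_j=M(h_j,0),
\]
and denote the generator of $M_j$ by $v_j$. Note that $h_0<h_{-1}<h_1<h_{-2}<h_2<\cdots$. We use three published facts, for which \cite{IK} is a general reference.

\begin{itemize}
\item[(V1)] \emph{Resolution} \cite{FF2,RW}. There is an exact sequence of $\wi$-modules
\[
\cdots\to M_2\oplus M_{-2}\to M_1\oplus M_{-1}\to M_0\to\C\to0
\]
in which every component $M_j\to M_i$ with $|j|=|i|+1$ is injective. We denote this resolution of $\C$ by $P$.

\item[(V2)] \emph{Singular vectors} \cite{FF1,FF2}; see also \cite{M}. The singular vectors of a given weight in a Verma module span a space of dimension at most one. For $r,s\geq1$ there is an element $S_{r,s}(t)\in U(\nn_+)\otimes\C[t^{\pm1}]$ of weight $rs$, in which the Poincar\'e--Birkhoff--Witt monomial $\ell_1^{rs}$ has coefficient $1$, such that $S_{r,s}(t)v$ is singular in $M(h_{r,s}(t),c(t))$. Here
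\[
h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad c(t)=13-6t-\frac6t.
\]

\item[(V3)] \emph{Projection formula} \cite{FF1}; see also \cite{K}. We only need it for $t=3/2$ and for the action $\ell_nz^d=dz^{d+n}$ on functions. In this case it reads
\[
S_{r,s}(3/2)\,z^d=z^{d+rs}\prod_{a,b}\left(d+\frac{(1+3a+2b)^2-(3r-2s)^2}{24}\right),
\]
where $a\in\{1-r,3-r,\dots,r-1\}$ and $b\in\{1-s,3-s,\dots,s-1\}$.
\end{itemize}

We have $c(3/2)=0$ and $h_{r,s}(3/2)=\big((3r-2s)^2-1\big)/24$. To a pair $(j,i)$ with $|j|=|i|+1=k$ we attach $(r,s)$ as follows:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
(j,i)&(-k,k-1)&(k,1-k)&(-k,1-k)&(k,k-1)\\\hline
(r,s)&(2k-1,1)&(2k-1,2)&(1,3k-2)&(1,3k-1)
\end{array}
\end{equation}
In each case,
\begin{equation}\label{E:rs}
|3r-2s|=|m_i|,\qquad3r+2s=|m_j|,\qquad9r^2-4s^2=-m_im_j.
\end{equation}
Thus $h_i=h_{r,s}(3/2)$ and $h_j=h_i+rs$. By (V2), the component $M_j\to M_i$ sends $v_j$ to a non-zero multiple of $S_{r,s}(3/2)v_i$.

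\subsection{Schubert classes}

Let $V$ be a $\wi$-module which is the sum of its weight spaces. The chain complex of $\wi$ relative to $\C\ell_0$ is the weight zero subspace
\[
\bC(V)=\big(\Lambda(\nn_-\oplus\nn_+)\otimes V\big)_0,
\]
with the Chevalley--Eilenberg differential in which terms containing $\ell_0$ are dropped. If $V$ is a complex of modules, we take the total complex. We write $\bH_*(V)$ for the homology, and $\bH_*=\bH_*(\C)$. The cocycles $\lambda_1$ and $\lambda_3$ are relative, so the cap products with them give operators $A_1$ and $A_3$ of degree $-2$ on $\bH_*(V)$, natural in $V$.

The \emph{height} of $\ell_{n_1}\wedge\dots\wedge\ell_{n_p}\otimes u$ is the sum of the $|n_a|$ over the negative $n_a$. The chains of height at most $N$ form a subcomplex $F_N\bC(V)$.

Call $J\subset\Z$ \emph{closed} if $j\in J$ and $|i|<|j|$ imply $i\in J$. Then $P_J=\bigoplus_{j\in J}M_j$ is a subcomplex of $P$. If $J=J_1\setminus J_2$ for closed sets $J_2\subset J_1$, put $P_J=P_{J_1}/P_{J_2}$.

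\begin{Lemma}\label{L:height}
For such $J$ and $0\leq N\leq\infty$, the map $H_n(F_N\bC(P_J))\to\bH_n(P_J)$ is injective, and
\[
\dim H_n(F_N\bC(P_J))=\#\{j\in J\mid2|j|=n,\ h_j\leq N\}.
\]
Moreover, $F_N\bC(P)\to F_N\bC(\C)$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
The terms of the differential which lower the height are the brackets of $\nn_-$ with $\nn_+$ and the action of $\nn_-$ on the module. All others preserve it. Hence
\[
F_N/F_{N-1}=C_*(\nn_-)_{-N}\otimes C_*(\nn_+;P_J)_N,
\]
where the outer subscripts are weights. Each $M_j$ is free over $U(\nn_+)$ and the $h_j$ are distinct. So $H_*(\nn_+;P_J)$ has one basis vector of degree $|j|$ and weight $h_j$ for each $j\in J$.

For $J=\Z$ this computes $H_*(\nn_+)$ by (V1), which is Goncharova's theorem. By symmetry it also computes $H_*(\nn_-)$. Therefore $F_N/F_{N-1}$ has a single homology class, of degree $2|j|$, if $N=h_j$ with $j\in J$, and is acyclic otherwise. All these degrees are even, so all connecting maps vanish. This proves the first two claims. The last one holds on each $F_N/F_{N-1}$ by (V1), hence on $F_N$.
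\end{proof}

By parity again, $0\to\bH_n(P_{J_2})\to\bH_n(P_{J_1})\to\bH_n(P_{J_1\setminus J_2})\to0$ is exact for closed sets $J_2\subset J_1$. In particular, $\bH_*(P_J)$ is a subspace of $\bH_*$ when $J$ is closed. Put
\[
J(j)=\{j\}\cup\{i\in\Z\mid|i|<|j|\}.
\]
We choose a generator $\sigma_j$ of the line $\bH_{2|j|}(P_{J(j)})\subset\bH_{2|j|}$ and call it a \emph{Schubert class}, by analogy with flag varieties \cite{Ko}.

For $k\geq1$, the projection $P_{J(k)\cup J(-k)}\to P_{\{k\}}$ kills $\sigma_{-k}$ but not $\sigma_k$. So these two classes form a basis of $\bH_{2k}$. By Lemma \ref{L:height}, $\sigma_j$ has a representative of height at most $h_j$, and counting dimensions gives
\begin{equation}\label{E:FN}
H_*(F_N\bC(\C))=\operatorname{span}\{\sigma_j\mid h_j\leq N\}\subset\bH_*.
\end{equation}
Define an invertible operator $\Gamma$ on $\bH_*$ by $\Gamma\sigma_j=m_j\sigma_j$. The following identity is the key step.

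\begin{Proposition}\label{P:key}
On $\bH_*$ we have $5A_3+\Gamma A_1\Gamma=0$.
\end{Proposition}

\begin{proof}
Fix $(j,i)$ with $|j|=|i|+1$, and put $\mu=5\lambda_3+m_im_j\lambda_1$. We must show that the coefficient of $\sigma_i$ in $\mu\cap\sigma_j$ is zero.

We first show that $\mu$ acts by zero on $\bH_*(Q)$, where $Q=M_i/M_j$. Take $(r,s)$ from \eqref{E:table}. Then $Q$ is the member $t=3/2$ of the family of Virasoro modules
\[
Q(t)=M(h_{r,s}(t),c(t))\big/U(\nn_+)S_{r,s}(t)v.
\]
The element $S_{r,s}(t)$ is a monic polynomial of degree $rs$ in $\ell_1$, with left coefficients in the enveloping algebra of the ideal $\operatorname{span}(\ell_2,\ell_3,\dots)$ of $\nn_+$. By Euclidean division, the monomials $\cdots\ell_3^{a_3}\ell_2^{a_2}\ell_1^{a_1}v$ with $a_1<rs$ form a basis of $Q(t)$ for all $t\neq0$. We thus get operators $\rho_t(X)$ on the fixed graded space $Q$, whose matrix entries are Laurent polynomials in $t$, with
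\[
[\rho_t(X),\rho_t(Y)]-\rho_t([X,Y])=\frac{c(t)}{12}(\lambda_3-\lambda_1)(X,Y).
\]
Write $\rho=\rho_{3/2}$, and denote derivatives at $t=3/2$ by a prime. We have $c'=-10/3$, and $\rho'(\ell_0)$ is the scalar $h'=(9r^2-4s^2-5)/36$. So $\varphi(X)=\rho'(X)-h'\chi_0(X)\,\mathrm{id}$ vanishes on $\ell_0$, and $\varphi(\ell_n)$ shifts weights by $n$. Differentiating the last display and using \eqref{E:rs}, we find
\[
[\rho(X),\varphi(Y)]-[\rho(Y),\varphi(X)]-\varphi([X,Y])
=\Big(\frac{c'}{12}(\lambda_3-\lambda_1)+2h'\lambda_1\Big)(X,Y)=-\frac{\mu(X,Y)}{18}.
\]
Thus $\mu\cdot\mathrm{id}$ is the coboundary of a relative $1$-cochain with values in $\operatorname{End}(Q)$. Contraction with this cochain is a homotopy from the cap product with $\mu$ to zero on $\bC(Q)$.

The complex $P_{\{i,j\}}=(M_j\to M_i)$ is quasi-isomorphic to a shift of $Q$. By naturality, $\mu\cap\sigma_j$ lies in the kernel of $\bH_{2|i|}(P_{J(j)})\to\bH_{2|i|}(P_{\{i,j\}})$. The set $J(j)\setminus\{i,j\}$ is $J(-i)$ if $i\neq0$, and is empty if $i=0$. So this kernel is $\C\sigma_{-i}$ in the first case and zero in the second.
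\end{proof}

\subsection{Non-vanishing}

Let $\mm=(z-1)\wi$ be the subalgebra of vector fields which vanish at $z=1$. The next lemma uses the stable cycles of \cite{GFF}.

\begin{Lemma}\label{L:stable}
For every $k\geq1$, there is a cycle in $\Lambda^{2k}\mm$ on which $\lambda_3^k$ is non-zero.
\end{Lemma}

\begin{proof}
Identify $\Lambda^{2k}\wi$ with the antisymmetric Laurent polynomials in $z_1,\dots,z_{2k}$, by sending $\ell_{n_1}\wedge\dots\wedge\ell_{n_{2k}}$ to $\det(z_a^{n_b})$. Up to a constant, the boundary of $F$ is the antisymmetrization of $\big((z_2\partial_{z_2}-z_1\partial_{z_1})F\big)|_{z_1=z_2}$. So for every symmetric Laurent polynomial $G$,
\[
F=G\prod_a(z_a-1)\prod_{a<b}(z_b-z_a)^3
\]
is a cycle, and it lies in $\Lambda^{2k}\mm$.

Up to a non-zero factor, $\lambda_3^k(F)$ is obtained by applying $\prod_{a=1}^k(z_{2a}\partial_{z_{2a}})^3$, putting $z_{2a-1}=z_{2a}=w_a$, and taking the constant term. All three derivatives in $z_{2a}$ must fall on $(z_{2a}-z_{2a-1})^3$. Hence $\lambda_3^k(F)$ is a non-zero multiple of the constant term of
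\[
G(w_1,w_1,\dots,w_k,w_k)\,B(w),\qquad B(w)=\prod_aw_a^3(w_a-1)^2\prod_{a<b}(w_b-w_a)^{12}.
\]
Symmetric Laurent polynomials are generated by the power sums with exponents in $\Z$, and repeating each variable doubles every power sum. We can therefore choose $G$ with $G(w_1,w_1,\dots,w_k,w_k)=B(w_1^{-1},\dots,w_k^{-1})$. The constant term is then the sum of the squares of the integer coefficients of $B$, which is positive.
\end{proof}

The chains of $\wi$ of non-zero weight form an acyclic complex. Those of weight zero are $\bC(\C)\oplus\ell_0\wedge\bC(\C)$, where the second summand is a subcomplex. Since $\chi_0([X,Y])=2\lambda_1(X,Y)$, the connecting map is $\pm2A_1$. For $k\geq1$ we obtain the Gysin sequence
\begin{equation}\label{E:gysin}
0\to H_{2k}(\wi)\to\bH_{2k}\xrightarrow{A_1}\bH_{2k-2}\xrightarrow{\ell_0\wedge}H_{2k-1}(\wi)\to0.
\end{equation}
We also need the Godbillon--Vey cocycle at the point $z=1$ \cite{GF,F}:
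\[
\theta(f_1\ell_0,f_2\ell_0,f_3\ell_0)=\det\big(f_a(1),\dot f_a(1),\ddot f_a(1)\big)_{a=1,2,3}.
\]
It vanishes on $\Lambda^3\mm$, and $\theta(\ell_0,\ell_{-n},\ell_n)=-2n^3$. Consequently,
\begin{equation}\label{E:theta}
\big(\theta\lambda_3^{k-1}\big)(\ell_0\wedge u)=-2\lambda_3^k(u)\qquad\text{for }u\in\bC_{2k}(\C),\ k\geq1.
\end{equation}

\begin{Theorem}\label{T:entries}
For $k\geq1$, the matrix of $A_1\colon\bH_{2k}\to\bH_{2k-2}$ in the Schubert bases has rank one, and all its entries are non-zero.
\end{Theorem}

\begin{proof}
Let $y_k\in\bH_{2k}$ be the class of the weight zero part of the cycle from Lemma \ref{L:stable}. Then $\lambda_3^k(y_k)\neq0$, so $A_3y_k\neq0$. By \eqref{E:gysin}, $A_1y_k=0$. By Proposition \ref{P:key}, $A_1$ and $A_3$ have the same rank on $\bH_{2k}$. This rank is therefore one, and
\[
\ker A_1=\C y_k,\qquad\ker A_3=\C\,\Gamma^{-1}y_k.
\]
These two lines are different, so $y_k$ is not an eigenvector of $\Gamma$. Thus both Schubert coordinates of $y_k$ are non-zero, and no column of $A_1$ vanishes.

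The linear form $\lambda_3^k$ on $\bH_{2k}$ is non-zero and kills $\ker A_3$, so its kernel is $\C\,\Gamma^{-1}y_k$. By \eqref{E:gysin} and \eqref{E:theta}, this kernel contains the line $A_1(\bH_{2k+2})$. Hence $A_1(\bH_{2k+2})=\C\,\Gamma^{-1}y_k$, and no row of $A_1\colon\bH_{2k+2}\to\bH_{2k}$ vanishes. The single row of $A_1\colon\bH_2\to\bH_0$ does not vanish either. Finally, a matrix of rank one without zero rows or columns has no zero entry.
\end{proof}

From \eqref{E:gysin} and \eqref{E:theta} we also recover the known cohomology of the Witt algebra \cite{HK}:
\begin{equation}\label{E:witt}
H^*(\wi)=\C[\lambda_3]\otimes\Lambda[\theta].
\end{equation}

\subsection{Vector fields vanishing at a point}

Combining (V1) and (V3) is the method of Feigin and Fuchs for the homology of $\nn_+$ with coefficients in tensor densities. We apply a two-sided version of it to $\mm$.

\begin{Proposition}\label{P:m}
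We have $\dim H_n(\mm)=1$ for all $n\geq0$. The map $\iota\colon H_n(\mm)\to H_n(\wi)$ is an isomorphism for even $n$ and is zero for odd $n$.
\end{Proposition}

\begin{proof}
Let $P'$, $M'_l$, $v'_l$ be obtained from $P$, $M_l$, $v_l$ by twisting with the automorphism $\ell_n\mapsto-\ell_{-n}$, which preserves $\mm$. The $\wi\oplus\wi$-module $M_j\otimes M'_l$ is induced from a character of $(\nn_-\oplus\C\ell_0)\oplus(\nn_+\oplus\C\ell_0)$. The diagonal copy of $\mm$ is a complement to this subalgebra, since $\mm$ has the basis $\ell_n-\ell_0$, $n\neq0$. So $M_j\otimes M'_l$ is free over $U(\mm)$ on $v_j\otimes v'_l$. Hence $H_*(\mm)$ is the homology of the double complex of coinvariants $(P\otimes P')_\mm$, which has one basis vector $e_{j,l}$ of bidegree $(|j|,|l|)$ for each $(j,l)\in\Z^2$.

If $u\in M_i$ has weight $p$ and $n>0$, then $\ell_nu\otimes v'_l=(p-h_l)\,u\otimes v'_l$ in the coinvariants. This is the rule $\ell_nz^d=dz^{d+n}$ with $d=p-h_l$. Let $|j|=|i|+1=k$, and apply (V3) with $d=h_i-h_l$. The coefficient of $e_{i,l}$ in the differential of $e_{j,l}$ is then a non-zero multiple of
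\[
\prod_{a,b}\big((1+3a+2b)^2-m_l^2\big).
\]
We list the numbers $1+3a+2b$ for the four columns of \eqref{E:table}. In the first they are the $6p+1$ with $|p|<k$. In the second they are the $6p-1$ and $6p+3$ with $|p|<k$. In the third and fourth, their absolute values are the odd numbers up to $6k-5$ and $6k-3$, respectively. In all cases, the product vanishes exactly when $|l|<k$.

So the components of the differential of $e_{j,l}$ which lower $|j|$ are all non-zero if $|j|\leq|l|$, and all zero otherwise. By symmetry, those which lower $|l|$ are all non-zero if $|l|\leq|j|$, and all zero otherwise. The complex thus splits according to the value of $K=\max(|j|,|l|)$. The summand $K=0$ gives $H_0(\mm)$.

Fix $K\geq1$. For $l=\pm K$, the row spanned by the $e_{j,l}$ with $|j|\leq K$ is a complex $\C^2\to\dots\to\C^2\to\C$ with non-zero maps. All these maps must have rank one, so the row is exact except at $|j|=K$. Its part with $|j|<K$ therefore has one-dimensional homology, in total degree $2K-1$. The same holds for the two columns $j=\pm K$.

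The direct sum of these four truncated rows and columns is a subcomplex of the summand $K$. The quotient is spanned by the four vectors $e_{\pm K,\pm K}$, of degree $2K$. Hence $H_{2K}(\mm)$ and $H_{2K-1}(\mm)$ are the kernel and cokernel of a connecting map $\C^4\to\C^4$. An element of the kernel is a $2\times2$ array in which each row and each column satisfies a linear relation with two non-zero coefficients. Such an array is determined by one entry, so
\[
\dim H_{2K-1}(\mm)=\dim H_{2K}(\mm)\leq1.
\]
By Lemma \ref{L:stable}, equality holds and $\iota$ is non-zero in even degrees. It is then an isomorphism by \eqref{E:witt}. In odd degrees $\iota=0$, again by \eqref{E:witt}, because $\theta$ restricts to zero on $\mm$.
\end{proof}

\section{Deformed homology}\label{S:deformed}

Put $\cL_R=\cL\otimes_{\Z[q]}R$. Over $\C(q)$, both $W_R$ and $\cL_R$ become $\wi\otimes\C(q)$. Their homology modulo torsion is therefore a submodule of $H_*(\wi)\otimes\C(q)$.

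\subsection{The point $q=0$}

\begin{Proposition}\label{P:zero}
The modules $H_n(\cL_R)$ are finitely generated. For $k\geq1$, the module $H_{2k}(\cL_R)$ is torsion-free, and the torsion of $H_{2k-1}(\cL_R)$ is $R/q^{2k-1}$. Modulo torsion,
\[
H_{2k}(\cL_R)=q^{h_k}H_{2k}(\wi)\otimes R,\qquad H_{2k+1}(\cL_R)=q^{h_{-k}}H_{2k+1}(\wi)\otimes R.
\]
\end{Proposition}

\begin{proof}
Since $\ell_0\in\cL_R$, only chains of weight zero contribute. A wedge of the $L_n$ is $q^N$ times the same wedge of the $\ell_n$, where $N$ is its height. So the chains of weight zero are $\mathcal C\oplus\ell_0\wedge\mathcal C$, where
\[
\mathcal C=\bigoplus_{N\geq0}q^NF_N\bC(\C).
\]
By \eqref{E:FN}, $H_*(\mathcal C)$ is the free $R$-module on the classes $q^{h_j}\sigma_j$. As in \eqref{E:gysin}, we have an exact sequence
\[
0\to H_{2k}(\cL_R)\to H_{2k}(\mathcal C)\xrightarrow{A_1}H_{2k-2}(\mathcal C)\to H_{2k-1}(\cL_R)\to0.
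\]
By Theorem \ref{T:entries}, the middle map has rank one, and its $(i,j)$ entry is a non-zero constant times $q^{h_j-h_i}$. Its only non-zero elementary divisor is the greatest common divisor of these entries, namely
\[
q^{h_{-k}-h_{k-1}}=q^{2k-1}.
\]
This gives the torsion. The kernel is generated by $q^{h_k}y_k$, because $y_k$ has a non-zero coordinate on $\sigma_k$ and $h_k>h_{-k}$. The module $H_{2k+1}(\cL_R)$ is generated by the two classes $q^{h_{\pm k}}\ell_0\wedge\sigma_{\pm k}$. Both classes $\ell_0\wedge\sigma_{\pm k}$ are non-zero in the line $H_{2k+1}(\wi)$, since the image of $A_1$ is not a coordinate axis. This gives the last formula.
\end{proof}

\begin{Remark}
The case $k=2$ can be seen by hand. Write $e_{ab}=\ell_a\wedge\ell_b$, $\bar e_{ab}=\ell_{-a}\wedge\ell_{-b}$ and $u_n=\ell_{-n}\wedge\ell_n$. Up to scale, the class $\sigma_{-2}$ is represented by the relative cycle
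\[
(\bar e_{41}-3\bar e_{32})\wedge(e_{41}-3e_{32})-2\,\bar e_{31}\wedge e_{31}-71\,\bar e_{21}\wedge e_{21}
\]
of height $5$. Up to sign, $A_1$ sends it to $u_4+16u_3-44u_2-144u_1$, which is homologous to $30(u_2-8u_1)$. So $q^3$ kills the class of $L_0\wedge(L_{-2}\wedge L_2-8q\,L_{-1}\wedge L_1)$ in $H_3(\cL_R)$.
\end{Remark}

\subsection{The roots of $q^2-q+1$}

Put $O=R[q^{-1},(1-q)^{-1}]$ and $W_O=W_R\otimes_RO$.

\begin{Proposition}\label{P:roots}
For even $n$, we have $H_n(W_O)=H_n(\wi)\otimes O$. For odd $n$, the torsion of $H_n(W_O)$ is $O/\Delta$, and the quotient by the torsion is $\Delta H_n(\wi)\otimes O$.
\end{Proposition}

\begin{proof}
Over $O$, the algebra $\cL$ becomes $\wi\otimes O$. Rescaling $z$ by the unit $1-q$ is an automorphism of $\wi\otimes O$ which fixes all chains of weight zero, so it acts trivially on homology. After this rescaling, Proposition \ref{P:lattice} reads $W_O=(\mm\otimes O)\oplus O\Delta\ell_0$. Hence
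\[
\Lambda W_O=\Lambda\mm\otimes O+\Delta\,\Lambda\wi\otimes O.
\]
This gives an exact sequence of complexes
\[
0\to\Lambda\mm\otimes O\xrightarrow{u\mapsto(\Delta u,-u)}(\Lambda\mm\oplus\Lambda\wi)\otimes O\xrightarrow{(u,v)\mapsto u+\Delta v}\Lambda W_O\to0.
\]
The first map is injective on homology, because its first component is. So $H_n(W_O)$ is the cokernel of
\[
(\Delta,-\iota)\colon H_n(\mm)\otimes O\to\big(H_n(\mm)\oplus H_n(\wi)\big)\otimes O,
\]
and it maps to $H_n(\wi)\otimes O$ by $(u,v)\mapsto\iota u+\Delta v$. Both claims now follow from Proposition \ref{P:m}.
\end{proof}

We can now put the two computations together.

\begin{Theorem}\label{T:main}
The homology of $W_R$, and its cohomology ring modulo torsion, are as stated in Theorem {\rm\ref{I:main}}. Moreover, $H^1(W_R;R)=0$, and for $k\geq1$
\[
H^{2k}(W_R;R)\cong R\oplus R/\big(q^{2k-1}\Delta\big),\qquad H^{2k+1}(W_R;R)\cong R.
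\]
\end{Theorem}

\begin{proof}
Since $\Delta+q(1-q)=1$, the localizations $R[\Delta^{-1}]$ and $O$ cover $\operatorname{Spec}R$. Over the first we have $W_R=\cL_R$, so Proposition \ref{P:zero} applies. Over the second, Proposition \ref{P:roots} applies. Homology commutes with localization, so $H_n(W_R)$ is finitely generated and has the stated torsion. Its rank is given by \eqref{E:witt}. As $R$ is a principal ideal domain, this determines the homology. The universal coefficient theorem then gives the cohomology modules.

The same two propositions show that, for $k\geq1$ and modulo torsion,
\[
H_{2k}(W_R)=q^{h_k}H_{2k}(\wi)\otimes R,\qquad H_{2k+1}(W_R)=q^{h_{-k}}\Delta\,H_{2k+1}(\wi)\otimes R.
\]
The cohomology modulo torsion is the dual lattice in the ring $H^*(\wi)\otimes\C(q)$. By \eqref{E:witt}, it has the basis
\[
q^{-h_k}\lambda_3^k,\qquad q^{-h_{-k-1}}\Delta^{-1}\theta\lambda_3^k\qquad(k\geq0).
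\]
In this ring $\lambda_3=6q^2\omega$, and we can take $\vartheta=\theta/(q\Delta)$. It remains to note that $h_k-2k=3k(k-1)/2$ and $h_{-k-1}-2k-1=k(3k+1)/2$.
\end{proof}

\subsection{Central extensions and specializations}

\begin{Theorem}\label{T:central}
We have $H^2(W_R;R)=R\,\omega\oplus(R/q)\,\tau_0\oplus(R/\Delta)\,\tau_1$. The module $H^2(W;\Z[q])$ is the direct sum of the free module $\Z[q]\,\omega$ and its torsion submodule. Twice any torsion class is a $\Z[q]$-linear combination of $\tau_0$ and $\tau_1$.
\end{Theorem}

\begin{proof}
By Theorem \ref{T:main}, $\omega$ generates $H^2(W_R;R)$ modulo torsion, and the torsion is $R/q\oplus R/\Delta$. Suppose that $f\tau_1=\varphi\circ[\,,]$ with $f\in R$ and $\varphi\colon W_R\to R$. Since $\wi\otimes\C(q)$ is perfect, $f\chi_1=\Delta\varphi$. Evaluating on $D_1$ shows that $\Delta$ divides $f$. So the annihilator of the class of $\tau_1$ is $(\Delta)$. In the same way, that of $\tau_0$ is $(q)$. This proves the first claim.

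Let $\psi$ be a $\Z[q]$-valued cocycle. By the first claim,
\[
\psi=\kappa\,\omega+\varphi\circ[\,,],\qquad\varphi=\frac{a\chi_0}{q}+\frac{b\chi_1}{\Delta}+\varphi_0,
\]
where $\kappa,b\in R$, $\deg b\leq1$, $a\in\C$, and $\varphi_0$ is $R$-valued. On the cycle $\Delta^2(L_{-2}\wedge L_2-2qL_{-1}\wedge L_1)\in\Lambda^2W$, the cocycle $\psi$ takes the value $\kappa\Delta^2$. Since $\Delta$ is monic, $\kappa\in\Z[q]$. Hence $\varphi$ is $\Z[q]$-valued on $[W,W]$.

For $n\geq1$ we have
\[
[L_0,L_{\pm n}]-[L_{\pm1},L_{\pm(n-1)}]=\pm2L_{\pm n},\qquad[L_{-1},L_1]=2qL_0.
\]
As $\Delta\cL\subset W$, this gives $2q\Delta^2W\subset[W,W]$. Dividing by the monic polynomial $\Delta$, we see that the $R$-valued form $2q\Delta\varphi$ is $\Z[q]$-valued on $W$. Its value on $D_1$ has remainder $-2a$ modulo $q$ and remainder $2b$ modulo $\Delta$. So $2a$ and $2b$ have integer coefficients, and then $2\varphi_0$ is $\Z[q]$-valued too. Thus $2(\psi-\kappa\omega)$ is cohomologous over $\Z[q]$ to the torsion class $2a\tau_0+2b\tau_1$.
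\end{proof}

\begin{Corollary}\label{C:special}
If $\zeta\notin\{0,{\rm e}^{\pm{\rm i}\pi/3}\}$, then $W_\zeta\cong\wi$ and $H^2(W_\zeta)=\C\omega$. At the three remaining values, $\dim H^1(W_\zeta)=1$ and $\dim H^n(W_\zeta)=2$ for all $n\geq2$, so $W_\zeta\not\cong\wi$. A basis of $H^2(W_\zeta)$ is $(\omega,\tau_0)$ for $\zeta=0$, and $(\omega,\tau_1)$ for $\zeta={\rm e}^{\pm{\rm i}\pi/3}$.
\end{Corollary}

\begin{proof}
The isomorphism comes from Proposition \ref{P:lattice}. The dimensions follow from Theorem \ref{T:main} and the long exact sequence for the coefficients $0\to R\xrightarrow{q-\zeta}R\to\C\to0$. Since $H^3(W_R;R)$ is torsion-free, this sequence identifies $H^2(W_\zeta)$ with the reduction of $H^2(W_R;R)$ modulo $q-\zeta$. Theorem \ref{T:central} then gives the bases.
\end{proof}

\begin{Remark}
Section \ref{S:classical} uses characteristic zero in an essential way. We do not determine the $\Z$-torsion of the homology of $W$ over $\Z[q]$. In $H^2(W;\Z[q])$, Theorem \ref{T:central} leaves only the $2$-torsion undetermined.
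\end{Remark}

\begin{thebibliography}{99}
\bibitem{ES} Ecker J., Schlichenmaier M., The low-dimensional algebraic cohomology of the Virasoro algebra, arXiv:1805.08433.
\bibitem{FF1} Feigin B.L., Fuchs D.B., Invariant skew-symmetric differential operators on the line and Verma modules over the Virasoro algebra, \emph{Funct. Anal. Appl.} \textbf{16} (1982), 114--126.
\bibitem{FF2} Feigin B.L., Fuchs D.B., Verma modules over the Virasoro algebra, in Topology (Leningrad, 1982), \emph{Lecture Notes in Math.}, Vol.~1060, Springer, 1984, 230--245.
\bibitem{FS} Fialowski A., Schlichenmaier M., Global deformations of the Witt algebra of Krichever--Novikov type, \emph{Commun. Contemp. Math.} \textbf{5} (2003), 921--945, arXiv:math/0206114.
\bibitem{F} Fuchs D.B., Cohomology of infinite-dimensional Lie algebras, Consultants Bureau, New York, 1986.
\bibitem{GFF} Gelfand I.M., Feigin B.L., Fuchs D.B., Cohomology of infinite-dimensional Lie algebras and Laplace operators, \emph{Funct. Anal. Appl.} \textbf{12} (1978), 243--247.
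\bibitem{GF} Gelfand I.M., Fuchs D.B., Cohomologies of the Lie algebra of vector fields on the circle, \emph{Funct. Anal. Appl.} \textbf{2} (1968), 342--343.
\bibitem{G} Goncharova L.V., Cohomology of Lie algebras of formal vector fields on the line, \emph{Funktsional. Anal. i Prilozhen.} \textbf{7} (1973), no.~2, 6--14, and no.~3, 33--44.
\bibitem{HK} Hennion B., Kapranov M., Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 311--396, arXiv:1811.05032.
\bibitem{IK} Iohara K., Koga Y., Representation theory of the Virasoro algebra, Springer, London, 2011.
\bibitem{J} Jouteur P., Symmetries of the $q$-deformed real projective line, arXiv:2503.02122.
\bibitem{JPT} Jouteur P., Paris-Romaskevich O., Thomas A., Plane geometry of $q$-rationals and Springborn operations, arXiv:2603.04295.
\bibitem{K} Kent A., Projections of Virasoro singular vectors, \emph{Phys. Lett. B} \textbf{278} (1992), 443--448, arXiv:hep-th/9204098.
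\bibitem{Ko} Kostant B., Lie algebra cohomology and generalized Schubert cells, \emph{Ann. of Math.} \textbf{77} (1963), 72--144.
\bibitem{M} Millionschikov D., Singular Virasoro vectors and Lie algebra cohomology, arXiv:1405.6734.
\bibitem{MO} Morier-Genoud S., Ovsienko V., $q$-deformed rationals and $q$-continued fractions, \emph{Forum Math. Sigma} \textbf{8} (2020), e13.
\bibitem{RW} Rocha-Caridi A., Wallach N.R., Highest weight modules over graded Lie algebras: resolutions, filtrations and character formulas, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983), 133--162.
\bibitem{T} Thomas A., Infinitesimal modular group: $q$-deformed $\mathfrak{sl}_2$ and Witt algebra, \emph{SIGMA} \textbf{20} (2024), 053, arXiv:2308.06158.
\end{thebibliography}

\end{document}
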